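\documentclass[final,3p]{elsarticle}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\journal{}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{exmp}[thm]{Example}
\newtheorem{rem}[thm]{Remark}

\newcommand{\rto}{\nrightarrow}
\newcommand{\bv}{\bigvee}
\newcommand{\bw}{\bigwedge}
\renewcommand{\phi}{\varphi}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\nleq}{\nleqslant}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CB}{\mathcal{B}}
\newcommand{\CN}{\mathcal{N}}
\newcommand{\CQ}{\mathcal{Q}}
\newcommand{\CT}{\mathcal{T}}
\newcommand{\CV}{\mathcal{V}}
\newcommand{\Fa}{\mathfrak{a}}
\newcommand{\Fb}{\mathfrak{b}}
\newcommand{\Ff}{\mathfrak{f}}
\newcommand{\Fg}{\mathfrak{g}}
\newcommand{\Fh}{\mathfrak{h}}
\newcommand{\Fx}{\mathfrak{x}}
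\newcommand{\Fy}{\mathfrak{y}}
\newcommand{\Fz}{\mathfrak{z}}
\newcommand{\FA}{\mathfrak{A}}
\newcommand{\FF}{\mathfrak{F}}
\newcommand{\FG}{\mathfrak{G}}
\newcommand{\FW}{\mathfrak{W}}
\newcommand{\FX}{\mathfrak{X}}
\newcommand{\FY}{\mathfrak{Y}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Rel}{\mathbf{Rel}}
\newcommand{\QRel}{\CQ\text{-}\Rel}
\newcommand{\VRel}{\CV\text{-}\Rel}
\newcommand{\BRel}{\CB\text{-}\Rel}
\newcommand{\QCat}{\CQ\text{-}\mathbf{Cat}}
\newcommand{\QDist}{\CQ\text{-}\mathbf{Dist}}
\newcommand{\hT}{\hat{T}}
\newcommand{\hF}{\hat{F}}
\newcommand{\hb}{\hat{\beta}}
\newcommand{\ovl}{\overline}
\numberwithin{equation}{section}

\begin{document}
\begin{frontmatter}

\title{Lax extensions of monads to $\CQ$-$\mathbf{Rel}$ beyond complete distributivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Complete distributivity is the standard hypothesis under which the monads of monoidal topology are extended to relations with values in a quantale or quantaloid $\CQ$. We ask what is really needed for a lax extension to exist that is conservative, in the sense that it does not alter a relation on the image of the monad unit. Every monad with such an extension to $\Rel$ has one to $\QRel$ if, and only if, the up-set monad has one, and this happens precisely when the residuation Galois connections of $\CQ$ are tight in Raney's sense. The same condition decides whether $\QCat$ carries a substitute for the double Hausdorff monad. Over an integral quantale, the ultrafilter monad plays the corresponding universal role for the monads that map to the filter monad. For a complete Boolean algebra $\CB$ we prove that the ultrafilter monad has a flat lax extension to $\BRel$ if, and only if, $\CB$ is a product of Maharam algebras. Thus Barr's extension has an analogue over the Lebesgue measure algebra, but only a trivial one over the regular open sets of the real line.
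\end{abstract}

\begin{keyword}
quantaloid \sep lax extension \sep flat lax extension \sep up-set monad \sep ultrafilter monad \sep double Hausdorff monad \sep tight Galois connection \sep Maharam algebra

MSC[2020]: 18C15 \sep 18D20 \sep 18F75 \sep 06D10 \sep 28A60
\end{keyword}

\end{frontmatter}

\section{Introduction}

Barr's description \cite{Barr1970} of topological spaces as relational algebras rests on an extension of the ultrafilter monad $\beta$ from maps to relations. To capture approach spaces as well, Clementino and Hofmann \cite{CH2003} let the relations take numerical values. For a relation $r:X\rto Y$ with values in a quantale $\CV$, the extension is given by
\[\ovl{\beta}r(\Fx,\Fy)=\bw_{A\in\Fx,\,B\in\Fy}\ \bv_{x\in A,\,y\in B}r(x,y).\quad\quad\quad(*)\]
Monoidal topology \cite{HST2014} takes a monad, a quantale and a lax extension of this kind as its input. The usual proofs that $(*)$ is a lax extension assume that $\CV$ is completely distributive. So do the general procedures of \cite{CH2004,SS2008}, which carry a lax extension from $\Rel$ over to $\VRel$ by means of the relations $\{(x,y)\mid v\leq r(x,y)\}$.

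Lai and Tholen \cite{LT} traced the principal examples back to $2$-monads on $\QCat$, for a small quantaloid $\CQ$. In their account the extensions of the up-set, filter and ultrafilter monads are obtained by discretizing and restricting the double Hausdorff monads. The construction of these monads again requires complete distributivity \cite[Theorem 5.8]{LT}. The hypothesis is a severe one: it excludes the frame of open sets of the real line, and every atomless complete Boolean algebra. It has been weakened for a neighbouring problem, the topologicity of the category of $\CV$-valued topological spaces, by an argument that avoids extending $\beta$ \cite{LTnote}. The existence problem for lax extensions has been studied for a varying functor over the two-element chain \cite{GHNSW}. Here we study it for a varying base.

Since the constant relation $\top$ always gives a lax extension, a non-degeneracy condition is needed. We call a lax extension $\hT$ of a monad $(T,m,e)$ \emph{conservative} if $\hT r(ex,ey)=r(x,y)$ for all $r$, $x$, $y$. This says that the unit of the induced monad on $\QCat$ is fully faithful, and it holds for $(*)$ and for the Hausdorff-type extensions of \cite{LT}.

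Our first main result (Theorem \ref{main}) identifies the exact replacement for complete distributivity. Call $\CQ$ \emph{tight} if, whenever $b\circ a\nleq c$, there are arrows $p$ and $q$ with $a\nleq p$ and $b\nleq q$ such that
\[a'\nleq p\ \text{ and }\ b'\nleq q\quad\Longrightarrow\quad b'\circ a'\nleq c.\quad\quad\quad(**)\]
\emph{Every monad with a conservative lax extension to $\Rel$ has one to $\QRel$ if, and only if, $\CQ$ is tight.} The up-set monad alone detects this: over a quantaloid that is not tight it has no conservative lax extension, however constructed. All spatial frames and all quantales of binary relations are tight. There are also tight quantaloids that embed into no distributive one (Example \ref{finite}), so the positive half of the theorem cannot be obtained by restricting the known constructions.

The ultrafilter monad demands less. In Section 4 we give a necessary condition and a new construction for its extension. We also show that, over an integral quantale, a conservative extension of $\beta$ yields one for every monad that maps to the filter monad (Theorem \ref{filter}). For Boolean values the necessary condition and the construction meet, and this is our second main result (Theorem \ref{boolean}): \emph{the ultrafilter monad has a flat lax extension to $\BRel$ if, and only if, the complete Boolean algebra $\CB$ is a product of Maharam algebras.} The existence of a Barr-type extension is thereby tied to the problems of von Neumann and Maharam on measure algebras. In particular, the usual axioms of set theory do not decide it for the class of weakly distributive ccc algebras (Corollary \ref{examples}). The measure-theoretic step of the proof adapts an argument of Balcar, G{\l}\'owczy\'nski and Jech \cite{BGJ}.

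\section{Quantaloid-valued relations and conservative lax extensions}

We follow the conventions of \cite{LT} and grant the Axiom of Choice. Let $\CQ$ be a small quantaloid, with set of objects $\CQ_0$. Its hom sets $\CQ(i,j)$ are complete lattices, and composition preserves joins in each variable. A \emph{quantale} is a quantaloid with one object; it is \emph{integral} if its identity is $\top$. For a set $X$ over $\CQ_0$ we write $|x|$ for the type of $x$, and $X_i$ for the set of elements of type $i$. A $\CQ$-relation $r:X\rto Y$ consists of arrows $r(x,y):|x|\to|y|$, and
\[(s\circ r)(x,z)=\bv_y s(y,z)\circ r(x,y).\]
The graph $f_\circ$ of a type-preserving map $f$ takes the value $1_{|x|}$ at $(x,fx)$ and $\bot$ elsewhere. Its cograph is $f^\circ$.

A monad $(T,m,e)$ on $\Set$, which we denote simply by $T$, acts on $\Set/\CQ_0$ by $(TX)_i=T(X_i)$. A \emph{lax extension} of this monad to $\QRel$ assigns to $r:X\rto Y$ a $\CQ$-relation $\hT r:TX\rto TY$, monotonely in $r$, so that
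\begin{enumerate}
\item[(E1)] $(Tf)_\circ\leq\hT(f_\circ)$ and $(Tf)^\circ\leq\hT(f^\circ)$;
\item[(E2)] $\hT s\circ\hT r\leq\hT(s\circ r)$;
\item[(E3)] $r(x,y)\leq\hT r(ex,ey)$;
\item[(E4)] $\hT\hT r(\FX,\FY)\leq\hT r(m\FX,m\FY)$.
\end{enumerate}
It is \emph{flat} if it preserves identity relations, and \emph{conservative} if (E3) is always an equality. By \cite[Proposition 3.1]{LT}, every lax extension satisfies
\begin{equation}\label{whisker}
\hT\big(r(f-,g-)\big)(\Fx,\Fy)=\hT r(Tf(\Fx),Tg(\Fy))
\end{equation}
for all type-preserving maps $f,g$. If $\lambda:S\to T$ is a monad morphism, then $\hT r(\lambda-,\lambda-)$ defines the \emph{initial} lax extension of $S$. It is conservative when $\hT$ is, and it is flat when $\hT$ is flat and $\lambda$ is injective.

The \emph{up-set monad} $U$ takes $X$ to the set of up-closed families $\Fa$ of subsets of $X$, with
\[Uf(\Fa)=\{B\mid f^{-1}B\in\Fa\},\quad ex=\{A\mid x\in A\},\quad m\FA=\{A\mid\{\Fa\mid A\in\Fa\}\in\FA\}.\]
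The filter monad $F$ (improper filters included) and the ultrafilter monad $\beta$ are submonads of $U$. We put $\Fa^\#=\{A\mid X\setminus A\notin\Fa\}$. This is the family of sets meeting every member of $\Fa$, and $\Fa^{\#\#}=\Fa$. The monad $U$ has a conservative lax extension $\check U$ to $\Rel$ (see \cite{HST2014}), given by
\begin{equation}\label{Ucheck}
\Fa\,(\check Ur)\,\Fb\iff\forall B\in\Fb\ \exists A\in\Fa\ \forall x\in A\ \exists y\in B\,(x\,r\,y)
\iff\forall A\in\Fa^\#\ \forall B\in\Fb\,\big(r\cap(A\times B)\neq\emptyset\big).
\end{equation}

Both of our necessity proofs use only the values of a lax extension on relations from or to a single point, in the spirit of Hofmann's topological theories \cite{Hofmann2007}. Let $X$ be a set, and let $\phi:X\to\CQ(i,j)$ and $\psi:X\to\CQ(j,k)$ be maps. Give $X$ the constant type $j$, and read $\phi$ and $\psi$ as $\CQ$-relations $\{*\}\rto X$ and $X\rto\{*\}$. For $\Fx\in TX$ put
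\[\xi(\phi,\Fx)=\hT\phi(e*,\Fx),\qquad \xi'(\psi,\Fx)=\hT\psi(\Fx,e*).\]

\begin{lem}\label{xi}
For any lax extension $\hT$, the map $\xi$ is monotone in $\phi$ and satisfies {\rm(1)--(4)} below; the same holds for $\xi'$. The two maps are related by {\rm(5)}.
\begin{enumerate}
\item[\rm(1)] $\xi(\phi\cdot f,\Fy)=\xi(\phi,Tf(\Fy))$ for all $f:Y\to X$ and $\Fy\in TY$.
\item[\rm(2)] $\phi(x)\leq\xi(\phi,ex)$.
\item[\rm(3)] $\xi(\xi(\phi,-),\FX)\leq\xi(\phi,m\FX)$ for all $\FX\in TTX$.
\item[\rm(4)] If $T$ is a submonad of $U$, $A\in\Fx$ and $X\setminus A\notin\Fx$, then $\bw_{x\in A}\phi(x)\leq\xi(\phi,\Fx)$.
\item[\rm(5)] $\xi'(\psi,\Fx)\circ\xi(\phi,\Fx)\leq\hT(\psi\circ\phi)(e*,e*)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1), (2) and (5) are instances of (\ref{whisker}), (E3) and (E2). By (\ref{whisker}), the left side of (3) equals $\hT\hT\phi(Te(e*),\FX)$, so (3) follows from (E4). In (4), the characteristic map $\chi:X\to\{0,1\}$ of $A$ satisfies $T\chi(\Fx)=e1$. Let $\phi_0(1)=\bw_{x\in A}\phi(x)$ and $\phi_0(0)=\bot$. Then $\phi_0\cdot\chi\leq\phi$, and (1) and (2) give the claim.
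\end{proof}

\section{From lax extensions to $\Rel$ to lax extensions to $\QRel$}

Say that $(p,q)\in\CQ(i,j)\times\CQ(j,k)$ \emph{splits} $c\in\CQ(i,k)$ if $(**)$ holds for all $a'\in\CQ(i,j)$ and $b'\in\CQ(j,k)$. Thus $\CQ$ is tight when every failure $b\circ a\nleq c$ is witnessed by a pair $(p,q)$ that splits $c$ and has $a\nleq p$, $b\nleq q$. Writing $c\swarrow a$ for the largest $b$ with $b\circ a\leq c$, this amounts to
\[c\swarrow a=\bw\{q\mid (p,q)\text{ splits }c\text{ for some $p$ with }a\nleq p\}.\]
In other words, each Galois connection $a\mapsto c\swarrow a$ is tight in the sense of Raney \cite{Raney1960}; see also \cite{LS2022}.

Recall that $z$ is \emph{totally below} $a$ if every set with join at least $a$ has a member above $z$. A complete lattice is completely distributive if, and only if, each element is the join of those totally below it. Parts (1) and (3) of the next proposition are Raney's observations in our setting.

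\begin{prop}\label{basic}
{\rm(1)} If, for all $i,j,k$, one of $\CQ(i,j)$ and $\CQ(j,k)$ is completely distributive, then $\CQ$ is tight.

{\rm(2)} If $\CQ$ embeds into a tight quantaloid, with joins and composition preserved, then $\CQ$ is tight.

{\rm(3)} Let $\CV$ be a quantale with an element $d$ such that $a\mapsto a^\perp=d\swarrow a$ is an order anti-isomorphism. If $\CV$ is tight, then it is completely distributive. In particular, a complete Boolean algebra is tight if, and only if, it is atomic.
\end{prop}

\begin{proof}
(1) Let $b\circ a\nleq c$ and, say, let $\CQ(i,j)$ be completely distributive. Choose $z$ totally below $a$ with $b\circ z\nleq c$. Then $p=\bv\{a'\mid z\nleq a'\}$ and $q=c\swarrow z$ are as required.

(2) Take $p$ and $q$ in the larger quantaloid, and replace them by the largest arrows of $\CQ$ below them.

(3) If $a\nleq w$, then $w^\perp\circ a\nleq d$. So some $(p,z^\perp)$ splits $d$, with $a\nleq p$ and $z\nleq w$. Since $x^\perp\circ x\leq d$, every $x$ satisfies $x\leq p$ or $z\leq x$. Hence $z$ is totally below $a$, and $a$ is the join of such elements. For the last assertion take $d=0$, and recall that the completely distributive complete Boolean algebras are the atomic ones.
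\end{proof}

\begin{exmp}
By (1) and (2), the following quantales are tight: the frame of open sets of any topological space $S$; the upper semicontinuous maps $S\to[0,\infty]$, with the reverse order and addition; the open sets of any open topological groupoid, with pointwise multiplication; and every quantale of binary relations under union and composition.
\end{exmp}

\begin{exmp}\label{finite}
\emph{There is a finite tight quantaloid that does not embed, as in Proposition {\rm\ref{basic}(2)}, into any quantaloid with distributive hom lattices.} Its objects are $0,1,2,3$, with $\CQ(i,i)=\{\bot,1_i\}$ and $\CQ(j,i)=\{\bot\}$ for $j>i$. With indices in $\mathbb Z/3$, let $\CQ(0,1)$ and $\CQ(2,3)$ be five-element diamonds with atoms $a_l$ and $d_l$. Let $\CQ(0,2)$ and $\CQ(1,3)$ be Boolean algebras with atoms $u_l$ and $w_l$, and let $\CQ(1,2)=\{\bot,b\}$ and $\CQ(0,3)=\{\bot,\top\}$. Put
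\[b\circ a_l=\bv_{n\neq l}u_n,\qquad d_l\circ b=\bv_{n\neq l}w_n,\qquad d_l\circ u_n=\bot\iff l=n,\qquad w_l\circ a_n=\bot\iff l=n+1.\]
These rules extend to a join-preserving composition. It is associative, since both bracketings of $d_l\circ b\circ a_n$ give $\top$. By Proposition \ref{basic}(1), $\CQ$ is tight.

In an extension with distributive hom lattices put $a_l'=\bw_{n\neq l}a_n$, and define $d'_l,u'_l,w'_l$ likewise. Distributivity gives
\[a_0\leq\bv_na_n',\qquad d_0\leq\bv_ld_l',\qquad b\circ a_n'\leq u_n\vee u_n',\qquad d_l'\circ b\leq w_l\vee w_l'.\]
Any two $2$-element subsets of $\mathbb Z/3$ meet, so $d_l'\circ u_n'=\bot=w_l'\circ a_n'$. Hence the third inequality shows that $d_l'\circ b\circ a_n'=\bot$ unless $l=n$, and the fourth shows the same unless $l=n+1$. Therefore $d_0\circ b\circ a_0=\bot$, a contradiction.
\end{exmp}

We now transfer lax extensions by an order dual of the procedure of \cite{CH2004}. For $r:X\rto Y$ and $p\in\CQ(i,j)$, consider the ordinary relation
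\[r^p=\{(x,y)\in X_i\times Y_j\mid r(x,y)\nleq p\}.\]
Given a lax extension $\hT$ of a monad $T$ to $\Rel$, and $\Fx\in T(X_i)$, $\Fy\in T(Y_j)$, put
\begin{equation}\label{transfer}
\hT_\CQ r(\Fx,\Fy)=\bw\{p\in\CQ(i,j)\mid(\Fx,\Fy)\notin\hT(r^p)\}.
\end{equation}

\begin{prop}\label{suff}
If $\CQ$ is tight, then $\hT_\CQ$ is a lax extension of the monad $T$ to $\QRel$, and it is conservative when $\hT$ is. If $\CQ$ is moreover an integral quantale, then $\hT_\CQ$ agrees with $\hT$ on $\{\bot,\top\}$-valued relations, so that it is flat when $\hT$ is.
\end{prop}

\begin{proof}
Clearly $\hT_\CQ$ is monotone, and by definition
\begin{equation}\label{cut}
(\hT_\CQ r)^p\subseteq\hT(r^p).
\end{equation}

(E1) If $p\in\CQ(i,i)$ and $1_i\nleq p$, then $(f_\circ)^p$ is the graph of $f:X_i\to Y_i$, so $(\Fx,Tf(\Fx))\in\hT((f_\circ)^p)$. Hence every $p$ occurring in the meet $\hT_\CQ(f_\circ)(\Fx,Tf(\Fx))$ lies above $1_i$. Cographs are treated in the same way.

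(E2) Let $a=\hT_\CQ r(\Fx,\Fy)$ and $b=\hT_\CQ s(\Fy,\Fz)$. We must show that $b\circ a\nleq c$ implies $(\Fx,\Fz)\in\hT((s\circ r)^c)$. Choose $(p,q)$ splitting $c$, with $a\nleq p$ and $b\nleq q$. By (\ref{cut}), $(\Fx,\Fy)\in\hT(r^p)$ and $(\Fy,\Fz)\in\hT(s^q)$, so $(\Fx,\Fz)\in\hT(s^q\circ r^p)$. Since $(p,q)$ splits $c$, one has $s^q\circ r^p\subseteq(s\circ r)^c$, and the claim follows.

(E3) If $(ex,ey)\notin\hT(r^p)$, then $r(x,y)\leq p$. For conservative $\hT$ the converse holds as well, and equality results.

(E4) If $(m\FX,m\FY)\notin\hT(r^p)$, then $(\FX,\FY)\notin\hT\hT(r^p)$. By (\ref{cut}), $(\FX,\FY)\notin\hT((\hT_\CQ r)^p)$, whence $\hT_\CQ\hT_\CQ r(\FX,\FY)\leq p$.

Finally, a $\{\bot,\top\}$-valued relation $r$ satisfies $r^p=r$ for all $p\neq\top$, which gives the last assertion.
\end{proof}

Applied to Barr's extension, (\ref{transfer}) gives $(*)$. Applied to (\ref{Ucheck}), it gives
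\begin{equation}\label{UQ}
\check U_\CQ r(\Fa,\Fb)=\bw_{A\in\Fa^\#,\,B\in\Fb}\ \bv_{x\in A,\,y\in B}r(x,y).
\end{equation}
Over a completely distributive quantale this is the extension obtained in \cite[Example 5.9]{LT} from a double Hausdorff monad.

For the converse we start from an arbitrary extension of $U$. The difficulty is that it need not be compatible with the inclusion order of $UX$. We overcome this with the familiar device of making a monotone Boolean function self-dual by means of additional variables.

\begin{prop}\label{nec}
If the up-set monad has a conservative lax extension to $\QRel$, then $\CQ$ is tight.
\end{prop}

\begin{proof}
We first prove that all $\phi:X\to\CQ(i,j)$, $\psi:X\to\CQ(j,k)$ and $\Fa\in UX$ satisfy
\begin{equation}\label{law}
\Big(\bw_{A\in\Fa}\bv_{x\in A}\psi(x)\Big)\circ\Big(\bw_{A\in\Fa^\#}\bv_{x\in A}\phi(x)\Big)\leq\bv_{x\in X}\psi(x)\circ\phi(x).
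\end{equation}
Let $X^+=X+\{0,1\}$, and define $\Fa^+\in U(X^+)$ by
\[S\in\Fa^+\iff\{0,1\}\subseteq S,\ \text{ or }\ (1\in S\text{ and }S\cap X\in\Fa),\ \text{ or }\ (0\in S\text{ and }S\cap X\in\Fa^\#).\]
Then $\Fa^+$ is self-dual: it contains exactly one of any two complementary sets. Let $g:(UX)^+\to U(X^+)$ send $\Fa,0,1$ to $\Fa^+,e0,e1$. We claim that
\begin{equation}\label{plus}
m(Ug(\FA^+))=(m\FA)^+\qquad(\FA\in UUX).
\end{equation}
A set $S$ belongs to the left side if, and only if, $W_S=\{w\mid S\in g(w)\}$ belongs to $\FA^+$. Complementary sets $S$ give complementary sets $W_S$. So both sides are self-dual, and it suffices to compare them on sets with $1\in S$. If also $0\in S$, then both sides contain $S$. Otherwise $W_S=\{1\}\cup\{\Fa\mid S\cap X\in\Fa\}$, and both sides contain $S$ exactly when $S\cap X\in m\FA$. This proves (\ref{plus}).

Extend $\phi$ to $X^+$ by $\phi^+(1)=\top$ and $\phi^+(0)=\bot$, and put $\theta(\phi,\Fa)=\xi(\phi^+,\Fa^+)$. Lemma \ref{xi}(4), applied to $A\cup\{1\}$, gives
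\begin{equation}\label{theta1}
\bw_{x\in A}\phi(x)\leq\theta(\phi,\Fa)\qquad(A\in\Fa).
\end{equation}
By Lemma \ref{xi}(2) one has $\theta(\phi,-)^+\leq\xi(\phi^+,-)\cdot g$. With Lemma \ref{xi}(1),(3) and (\ref{plus}) we obtain
\begin{equation}\label{theta2}
\theta(\theta(\phi,-),\FA)\leq\xi(\xi(\phi^+,-),Ug(\FA^+))\leq\theta(\phi,m\FA).
\end{equation}
Now let $\Diamond A$ be the up-set of all sets meeting $A$. Let $\FA$ consist of all supersets of $\{\Diamond A\mid A\in\Fa^\#\}$, so that $m\FA=\Fa^{\#\#}=\Fa$. Using (\ref{theta2}) and then (\ref{theta1}) twice, we find
\[\xi(\phi^+,\Fa^+)\geq\theta(\theta(\phi,-),\FA)\geq\bw_{A\in\Fa^\#}\theta(\phi,\Diamond A)\geq\bw_{A\in\Fa^\#}\bv_{x\in A}\phi(x).\]
The same argument applies to $\xi'$, $\psi$ and $\Fa^\#$. Interchanging $0$ and $1$ turns $(\Fa^\#)^+$ into $\Fa^+$, and turns $\psi^+$ into the extension $\psi^-$ of $\psi$ with $\psi^-(0)=\top$ and $\psi^-(1)=\bot$. Hence
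\[\xi'(\psi^-,\Fa^+)\geq\bw_{A\in\Fa}\bv_{x\in A}\psi(x).\]
As $\psi^-\circ\phi^+=\psi\circ\phi$, Lemma \ref{xi}(5) and conservativity yield (\ref{law}).

Suppose now that $b\circ a\nleq c$. Let $X=\{(a',b')\mid b'\circ a'\leq c\}$, with projections $\phi$ and $\psi$, and let
\[\Fa=\Big\{A\subseteq X\ \Big|\ b\leq\bv_{x\in A}\psi(x)\Big\}.\]
The right side of (\ref{law}) is below $c$, and the first factor on the left is above $b$. So there is $A\in\Fa^\#$ with $a\nleq p:=\bv_{x\in A}\phi(x)$. Since $X\setminus A\notin\Fa$, also $b\nleq q:=\bv_{x\notin A}\psi(x)$. Every $(a',b')\in X$ lies in $A$ or in its complement, so $a'\leq p$ or $b'\leq q$. Thus $(p,q)$ splits $c$.
\end{proof}

\begin{thm}\label{main}
For a small quantaloid $\CQ$, the following assertions are equivalent:
\begin{enumerate}
\item[\rm(i)] $\CQ$ is tight;
\item[\rm(ii)] every monad on $\Set$ with a conservative lax extension to $\Rel$ has a conservative lax extension to $\QRel$;
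\item[\rm(iii)] the up-set monad has a conservative lax extension to $\QRel$;
\item[\rm(iv)] formula {\rm(\ref{UQ})} defines a lax extension of the up-set monad to $\QRel$;
\item[\rm(v)] there is a $2$-monad on $\QCat$ that has a fully faithful unit, admits a flat lax extension to $\QDist$, and has the up-set monad as its discretization in the sense of {\rm\cite[Section 3]{LT}}.
\end{enumerate}
\end{thm}

\begin{proof}
Proposition \ref{suff} shows that (i) implies (ii) and (iv). Each of these implies (iii), since (\ref{Ucheck}) and (\ref{UQ}) are conservative. By Proposition \ref{nec}, (iii) implies (i).

By \cite[Proposition 3.6, Theorem 3.9]{LT}, a lax extension $\hat U$ makes $(X,a)\mapsto(UX,\hat Ua)$ a $2$-monad with a flat lax extension and with discretization $U$. Its unit is fully faithful when $\hat U$ is conservative. So (iii) implies (v).

Conversely, let $\CT$ be as in (v), with unit $\mathsf e$. By \cite[Corollary 4.2]{LT}, its flat lax extension takes a distributor $\phi$ from $X$ to $Y$ to $\ovl\CT\phi=(\CT\overleftarrow\phi)^*\circ(\CT\mathsf y_X)_*$. Here $\mathsf y_X:X\to\mathcal PX$ is the Yoneda functor, and $\overleftarrow\phi:Y\to\mathcal PX$ is the transpose of $\phi$. Naturality and full fidelity of $\mathsf e$ give
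\[\mathsf e_Y^*\circ\ovl\CT\phi\circ(\mathsf e_X)_*=(\overleftarrow\phi)^*\circ\mathsf e_{\mathcal PX}^*\circ(\mathsf e_{\mathcal PX})_*\circ(\mathsf y_X)_*=(\overleftarrow\phi)^*\circ(\mathsf y_X)_*=\phi.\]
The restriction of $\ovl\CT$ to discrete $\CQ$-categories is a lax extension of the discretized monad \cite[Proposition 3.8]{LT}, and we have just shown that it is conservative.
\end{proof}

\begin{rem}
Suppose that $1_i\neq\bot$ for some $i$, and read ordinary relations as $\{\bot,1_i\}$-valued ones. A conservative lax extension $\hT$ to $\QRel$ then induces one to $\Rel$, relating $\Fx$ to $\Fy$ when $1_i\leq\hT r(\Fx,\Fy)$. So all non-trivial tight quantaloids admit conservative lax extensions of exactly the same $\Set$-monads, and every other non-trivial quantaloid admits strictly fewer.
\end{rem}

\section{The ultrafilter and filter monads over an integral quantale}

In this section $\CV$ is an integral quantale with $\bot\neq\top$, and $\beta X$ carries its Stone topology. For a lax extension $\hb$ of $\beta$ and $c\in\CV$, write $\hb c$ for its value on the relation $c$ between singletons.

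An ultrafilter containing $A$ comes from $\beta A$. By (\ref{whisker}), therefore, $\hb r(\Fx,\Fy)$ depends only on the restriction of $r$ to $A\times B$, for any $A\in\Fx$ and $B\in\Fy$. In particular,
\begin{equation}\label{zero}
\hb r(\Fx,\Fy)\geq\hb\bot,\quad\text{with equality if $r=\bot$ on some $A\times B$ with $A\in\Fx$, $B\in\Fy$.}
\end{equation}
Consequently $\hb$ is flat if, and only if, $\hb\bot=\bot$; this holds when $\hb$ is conservative.

Recall that an up-set is \emph{Scott open} if it meets every directed set whose join it contains. Tightness separates by complements of principal ideals. The ultrafilter monad forces a separation by Scott open sets.

\begin{prop}\label{scott}
Let $\hb$ be a lax extension of the ultrafilter monad to $\VRel$. If $b\circ a\nleq\hb c$, then there are Scott open sets $O\ni a$ and $O'\ni b$ such that $b'\circ a'\nleq c$ for all $a'\in O$ and $b'\in O'$.
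\end{prop}

\begin{proof}
Let $X=\{(a',b')\mid b'\circ a'\leq c\}$, with projections $\phi$ and $\psi$. For $v\in\CV$ put
\[Z_v=\{\Fx\in\beta X\mid v\leq\xi(\phi,\Fx)\},\qquad Z'_v=\{\Fx\in\beta X\mid v\leq\xi'(\psi,\Fx)\}.\]
A point in the closure of $Z_v$ has the form $m\FX$ with $Z_v\in\FX$, and so lies in $Z_v$ by Lemma \ref{xi}(3),(4). Thus $Z_v$, and likewise $Z_v'$, is closed. By Lemma \ref{xi}(5), $Z_a\cap Z'_b=\emptyset$. Choose a clopen set $C\supseteq Z_b'$ disjoint from $Z_a$, and put
\[O=\{v\mid Z_v\cap C=\emptyset\},\qquad O'=\{v\mid Z'_v\subseteq C\}.\]
The maps $v\mapsto Z_v$ and $v\mapsto Z_v'$ turn joins into intersections, so $O$ and $O'$ are Scott open by compactness. For $(a',b')\in X$, the principal ultrafilter at this pair lies in $Z_{a'}\cap Z'_{b'}$ by Lemma \ref{xi}(2). Hence $a'\notin O$ or $b'\notin O'$.
\end{proof}

Next we give a sufficient condition that concerns only the lattice $\CV$. A \emph{regular compactification} of $\CV$ is an order embedding into a compact Hausdorff space $K$ with a closed partial order, such that for each $\kappa\in K$ there are a greatest element $\lfloor\kappa\rfloor$ of $\CV$ below $\kappa$ and a least element $\lceil\kappa\rceil$ of $\CV$ above $\kappa$. A continuous or dually continuous lattice is its own regular compactification, by means of the Lawson topology \cite{GHKLMS}. When $K=\CV$, the construction below is an extension by test functions of Kantorovich type (compare \cite{WS2022}). In general the test-function formula fails (E1) and has to be corrected.

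\begin{prop}\label{compact}
If $\CV$ has a regular compactification $K$, then the ultrafilter monad has a conservative lax extension to $\VRel$.
\end{prop}

\begin{proof}
For $\phi:X\to\CV$ and $\Fx\in\beta X$, let $\phi[\Fx]\in K$ be the limit of $\phi$ along $\Fx$. Then $\phi[m\FX]$ is the limit of $\Fx\mapsto\phi[\Fx]$ along $\FX$, and limits preserve inequalities that hold on a member of the ultrafilter. For $r:X\rto Y$ put $(r\phi)(y)=\bv_xr(x,y)\circ\phi(x)$, and define
\[\Fx\sqsubseteq_r\Fy\iff\forall\phi:\ \phi[\Fx]\leq(r\phi)[\Fy],\qquad\quad
Dr(\Fx,\Fy)=\bw_\phi\big(\lfloor(r\phi)[\Fy]\rfloor\swarrow\lceil\phi[\Fx]\rceil\big).\]
Let $\hb r(\Fx,\Fy)$ be $\top$ if $\Fx\sqsubseteq_r\Fy$, and $Dr(\Fx,\Fy)$ otherwise. This is monotone in $r$.

(E1) Since $\phi\leq(f_\circ\phi)\cdot f$ and $f^\circ\psi=\psi\cdot f$, one has $\Fx\sqsubseteq_{f_\circ}\beta f(\Fx)$ and $\beta f(\Fx)\sqsubseteq_{f^\circ}\Fx$.

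(E2) If $\Fx\sqsubseteq_r\Fy$ and $\Fy\sqsubseteq_s\Fz$, then $\Fx\sqsubseteq_{s\circ r}\Fz$. The monotonicity of $\lceil-\rceil$ and $\lfloor-\rfloor$ gives
\[\Fx\sqsubseteq_r\Fy\ \Rightarrow\ Ds(\Fy,\Fz)\leq D(s\circ r)(\Fx,\Fz),\qquad
\Fy\sqsubseteq_s\Fz\ \Rightarrow\ Dr(\Fx,\Fy)\leq D(s\circ r)(\Fx,\Fz).\]
Finally $Ds\circ Dr\leq D(s\circ r)$, because $\lfloor\kappa\rfloor\leq\lceil\kappa\rceil$ for $\kappa=(r\phi)[\Fy]$. These four cases cover (E2).

(E3) Clearly $r(x,y)\leq Dr(ex,ey)$. Testing with the map that is $\top$ at $x$ and $\bot$ elsewhere gives equality, and shows that $ex\sqsubseteq_rey$ forces $r(x,y)=\top$. So $\hb r(ex,ey)=r(x,y)$.

(E4) Let $R=\hb r$, $\FX\in\beta\beta X$ and $\FY\in\beta\beta Y$. Suppose first that the relation $\sqsubseteq_r$ meets $\CA\times\CA'$ for all $\CA\in\FX$ and $\CA'\in\FY$. Then some ultrafilter on this relation projects to $\FX$ and $\FY$. Taking limits along it gives $m\FX\sqsubseteq_rm\FY$, so $R(m\FX,m\FY)=\top$.

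Otherwise there are $\CA\in\FX$ and $\CA'\in\FY$ with $R=Dr$ on $\CA\times\CA'$. Given $\phi$, let $\Phi(\Fx)=\lceil\phi[\Fx]\rceil$ for $\Fx\in\CA$, and $\Phi(\Fx)=\bot$ elsewhere. Then $(R\Phi)(\Fy)\leq(r\phi)[\Fy]$ for all $\Fy\in\CA'$. Passing to limits, we get
\[\phi[m\FX]\leq\Phi[\FX],\qquad(R\Phi)[\FY]\leq(r\phi)[m\FY].\]
As $\phi$ was arbitrary, $DR(\FX,\FY)\leq Dr(m\FX,m\FY)$, and $\FX\sqsubseteq_R\FY$ implies $m\FX\sqsubseteq_rm\FY$. This proves (E4).
\end{proof}

The role of $U$ in Theorem \ref{main} is played by $\beta$ for the monads that admit a morphism to the filter monad. By a theorem of Manes \cite{Manes2002}, these include all \emph{taut} monads: those whose functor preserves inverse images, and whose unit and multiplication have pullbacks as naturality squares at injections.

\begin{thm}\label{filter}
For an integral quantale $\CV$, the following assertions are equivalent:
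\begin{enumerate}
\item[\rm(i)] the ultrafilter monad has a conservative lax extension to $\VRel$;
\item[\rm(ii)] the filter monad has a flat conservative lax extension to $\VRel$;
\item[\rm(iii)] every monad with a morphism to the filter monad has a conservative lax extension to $\VRel$.
\end{enumerate}
They hold when $\CV$ is tight or has a regular compactification.
\end{thm}

\begin{proof}
Initial extensions give (ii)$\Rightarrow$(iii), and (iii)$\Rightarrow$(i) is trivial. The last assertion follows from Propositions \ref{suff} and \ref{compact}. So let $\hb$ be conservative. For $r:X\rto Y$ write $R=\hb r$, and write $\Fx\preceq_r\Fy$ if $R(\Fx,\Fy)=\top$.

The relation $\preceq_r$ is closed in $\beta X\times\beta Y$. Indeed, a point of its closure has the form $(m\FX,m\FY)$, where $\FX$ and $\FY$ are the images of one ultrafilter $\FW$ on $\preceq_r$ under the projections $\pi_1,\pi_2$. The relation $R(\pi_1-,\pi_2-)$ contains the identity, so (E1) and (\ref{whisker}) give $\hb R(\FX,\FY)=\top$. Now apply (E4).

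For a filter $\Ff$, let $[\Ff]$ be the closed set of ultrafilters containing it. Given $\Ff\in FX$ and $\Fg\in FY$, call $\Fx\in[\Ff]$ \emph{unmatched} if there is no $\Fy\in[\Fg]$ with $\Fx\preceq_r\Fy$. Define unmatched elements of $[\Fg]$ symmetrically. Put $\hF r(\Ff,\Fg)=\bot$ if exactly one of $\Ff,\Fg$ is improper, and otherwise
\[\hF r(\Ff,\Fg)=\bw\{R(\Fx,\Fy)\mid\Fx\in[\Ff],\ \Fy\in[\Fg],\ \Fx\text{ or }\Fy\text{ is unmatched}\}.\]
This is monotone in $r$ and agrees with $R$ on ultrafilters, so (E3) holds with equality. Condition (E1) follows from $[Ff(\Ff)]=\beta f([\Ff])$. Since $\hb$ is flat and distinct filters have distinct sets $[\Ff]$, also $\hF$ preserves identities.

(E2) Let $v=\hF r(\Ff,\Fg)$ and $w=\hF s(\Fg,\Fh)$. We may assume that all three filters are proper, the other cases being trivial. Let $\Fx\in[\Ff]$ and $\Fz\in[\Fh]$, and suppose that $\Fz$ is unmatched for $s\circ r$; the case of $\Fx$ is symmetric. It suffices to find $\Fy$ with $v\leq\hb r(\Fx,\Fy)$ and $w\leq\hb s(\Fy,\Fz)$. If $\Fy\preceq_s\Fz$ for some $\Fy\in[\Fg]$, then $\Fy$ is unmatched for $r$, and this $\Fy$ will do. Otherwise every $\Fy\in[\Fg]$ satisfies the second inequality. Some $\Fy\in[\Fg]$ satisfies the first, whether or not $\Fx$ is unmatched.

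(E4) Let $\rho=\hF r$, $\FF\in FFX$, $\FG\in FFY$ and $v=\hF\rho(\FF,\FG)$. We must show that $v\leq\rho(m\FF,m\FG)$. Let $\omega$ denote the principal ultrafilter at the improper filter, on $FX$ or on $FY$. By (\ref{zero}), $\hb\rho(\FX,\FY)=\bot$ when exactly one of $\FX,\FY$ is $\omega$. Moreover, $m\FF$ is improper if, and only if, $[\FF]\subseteq\{\omega\}$. It follows that $v=\bot$ when exactly one of $m\FF,m\FG$ is improper. If both are improper, then $\rho(m\FF,m\FG)=\top$.

So let both be proper, let $\Fx\in[m\FF]$ and $\Fy\in[m\FG]$, and suppose by symmetry that $\Fy$ is unmatched. We show that $v\leq R(\Fx,\Fy)$. As $\preceq_r$ is closed and $[m\FF]$ is compact, there are $A\in m\FF$ and $B\in\Fy$ such that
\begin{equation}\label{tube}
A\in\Fx'\text{ and }B\in\Fy'\quad\Longrightarrow\quad\Fx'\not\preceq_r\Fy'.
\end{equation}

Let $E_X=\{(\Ff,\Fx')\mid\Ff\in FX,\ \Fx'\in[\Ff]\}$. For an ultrafilter $\FW$ on $E_X$, denote by $\FW_1$ and $\FW_2$ its images on $FX$ and $\beta X$. If $\FW_1\in[\FF]$, then $m\FW_2\in[m\FF]$. There is such a $\FW$ with $m\FW_2=\Fx$. To see this, consider the sets
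\[\{(\Ff,\Fx')\in E_X\mid\Ff\in\CA,\ C\in\Fx'\}\qquad(\CA\in\FF,\ C\in\Fx).\]
If one of them were empty, then $X\setminus C$ would belong to every $\Ff\in\CA$, and hence to $m\FF\subseteq\Fx$. So they form a proper filter base, and any ultrafilter containing it will do. In the same way, fix $\FW'$ on $E_Y$ with $\FW'_1\in[\FG]$ and $m\FW_2'=\Fy$.

Let $\FW$ be any ultrafilter on $E_X$ with $\FW_1\in[\FF]$. The set $\{(\Ff,\Fx')\mid A\in\Ff\}$ belongs to $\FW$, and $\{(\Fg,\Fy')\mid B\in\Fy'\}$ belongs to $\FW'$. On the product of these two sets, (\ref{tube}) shows that $\Fy'$ is unmatched for $\Ff$ and $\Fg$, so $\rho(\Ff,\Fg)\leq R(\Fx',\Fy')$. With (\ref{whisker}) and (E4) for $\hb$ we conclude that
\begin{equation}\label{push}
\hb\rho(\FW_1,\FW_1')\leq\hb R(\FW_2,\FW_2')\leq R(m\FW_2,\Fy).
\end{equation}
The right side is not $\top$, since $\Fy$ is unmatched. Every element of $[\FF]$ other than $\omega$ has the form $\FW_1$, and $\hb\rho(\omega,\FW_1')=\bot$. Hence $\FW_1'$ is unmatched for $\rho$, $\FF$ and $\FG$. Choosing $\FW$ with $m\FW_2=\Fx$ in (\ref{push}), we obtain $v\leq\hb\rho(\FW_1,\FW_1')\leq R(\Fx,\Fy)$.
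\end{proof}

\section{Boolean-valued relations and Maharam algebras}

Let $\CB$ be a complete Boolean algebra with $0\neq1$, regarded as an integral quantale under $\wedge$. A \emph{submeasure} is a monotone map $\nu:\CB\to[0,1]$ with $\nu(0)=0$ and $\nu(u\vee v)\leq\nu(u)+\nu(v)$. It is \emph{continuous} if $\inf\nu(D)=0$ for every down-directed set $D$ with meet $0$. A \emph{Maharam algebra} is a complete Boolean algebra with a strictly positive continuous submeasure. Continuity is usually required only for sequences, but this gives the same algebras, since they satisfy the countable chain condition (ccc).

A continuous submeasure has a largest null element and is strictly positive below its complement. So if $\nu(b)>0$, then some non-zero $b'\leq b$ generates a principal ideal that is a Maharam algebra. Taking a maximal antichain of such elements, one sees that $\CB$ is a product of Maharam algebras if, and only if, every $b\neq0$ has $\nu(b)>0$ for some continuous $\nu$.

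\begin{lem}\label{cube}
A product $\CB$ of Maharam algebras has a regular compactification.
\end{lem}

\begin{proof}
Consider the monotone functions $u\mapsto\nu(u\setminus c)$ and $u\mapsto1-\nu(c\setminus u)$, for all continuous submeasures $\nu$ and all $c\in\CB$. They define an order embedding of $\CB$ into a power of $[0,1]$. Let $K$ be the closure of its image. Each $\kappa\in K$ is the limit of an ultrafilter $\Fx$ on the set $\CB$. A coordinate function $f$ belonging to $\nu$ satisfies $f(v)\leq f(u)+\nu(v\setminus u)$. Together with the coordinates for $c=v$, this shows that
\[v\leq\kappa\iff\forall\nu:\ \lim_{u\to\Fx}\nu(v\setminus u)=0,\qquad\quad
\kappa\leq v\iff\forall\nu:\ \lim_{u\to\Fx}\nu(u\setminus v)=0.\]
The elements $v$ satisfying the first condition are closed under finite joins by subadditivity, and under directed joins by continuity. So there is a greatest one. Dually, there is a least element satisfying the second condition.
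\end{proof}

The following auxiliary lemma is a version for Scott open sets of an argument that Balcar, G{\l}\'owczy\'nski and Jech gave for the sequential topology \cite[Lemmas 3.6 and 4.11]{BGJ}. The diagonal construction in its proof is theirs. We give the details, since we cannot assume a chain condition.

\begin{lem}\label{bgj}
Let $O\ni b$ and $O'\ni1$ be Scott open subsets of $\CB$ such that $u\wedge u'\neq0$ for all $u\in O$ and $u'\in O'$. Then $\nu(b)>0$ for some continuous submeasure $\nu$.
\end{lem}

\begin{proof}
Let $\CN$ be the set of non-empty down-sets $N$ that meet every down-directed set whose meet lies in $N$. It is closed under finite intersections. For $N,M\in\CN$ and $w\in N$, it also contains
\[(N:w)=\{v\mid w\vee v\in N\}\subseteq N\qquad\text{and}\qquad N\vee M=\{u\vee v\mid u\in N,\ v\in M\}.\]
The first claim follows from infinite distributivity. For the second, let $D$ be down-directed with $\bw D=u\vee v$, where $u\in N$ and $v\in M$. Then $\bw_{d\in D}(d\setminus u)\leq v$. So $d\setminus u\in M$ for some $d\in D$, and this $d$ lies in the down-set $N\vee M$.

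Write $M^{(n)}$ for $M\vee\dots\vee M$ with $n$ terms, and $\ovl N$ for the Scott closure of $N$. We claim that
\begin{equation}\label{closure}
\ovl N\subseteq N^{(2)}.
\end{equation}
It suffices to show that the down-set $\bigcap_{M\in\CN}(N\vee M)$ is closed under directed joins. Let $D$ be a directed subset with join $u$, and let $M\in\CN$. Then $u\setminus d\in M$ for some $d\in D$. Since $d\in N\vee(M:u\setminus d)$, we get $u\in N\vee M$, as required.

The main step is the following assertion.

\smallskip\noindent
\emph{Let $N\in\CN$ and $n\geq1$, and let $W$ be an up-set that is closed under meets of decreasing sequences and disjoint from $\ovl N$. Then $M^{(n)}\cap W=\emptyset$ for some $M\in\CN$.}
\smallskip

Suppose not. Starting from $N_0=N$, choose $x_{l,1},\dots,x_{l,n}\in N_l$ with join in $W$, and put $N_{l+1}=\bigcap_{t=1}^n(N_l:x_{l,t})$. The map $x_{l,t}\vee-$ preserves directed joins, so it takes $\ovl{N_{l+1}}$ into $\ovl{N_l}$. Let $C=\bigcap_l\ovl{N_l}$ and $x_t=\bw_l\bv_{h\geq l}x_{h,t}$. For $u\in C$ and $h\geq l$ we have
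\[x_{l,t}\vee\dots\vee x_{h,t}\vee u\in\ovl{N_l}.\]
Taking the join over $h$ shows that $x_t\vee u\in\ovl{N_l}$ for all $l$, that is, $x_t\vee u\in C$. Since $0\in C$, it follows that $x_1\vee\dots\vee x_n\in C\subseteq\ovl N$. But
\[x_1\vee\dots\vee x_n=\bw_l\bv_{h\geq l}(x_{h,1}\vee\dots\vee x_{h,n})\]
lies in $W$. This contradiction proves the assertion.

The set $N=\{\neg u'\mid u'\in O'\}$ belongs to $\CN$ and is disjoint from $O$, so $b\notin\ovl N$. The assertion, with $W={\uparrow}b$, gives $M_0\in\CN$ with $b\notin M_0^{(2)}$. Given $M_l$, by (\ref{closure}) we may apply it to $N=M_l$ and $W=\CB\setminus M_l^{(2)}$, and obtain $M_{l+1}\in\CN$ with $M_{l+1}^{(6)}\subseteq M_l^{(2)}$. The sets $L_l=M_l^{(2)}\in\CN$ thus satisfy $L_{l+1}^{(3)}\subseteq L_l$ and $b\notin L_0$.

As in the Birkhoff--Kakutani metrization theorem, put
\[\nu(u)=\min\Big\{1,\ \inf\Big\{\sum_{t=1}^n2^{-l_t}\ \Big|\ u\leq u_1\vee\dots\vee u_n,\ u_t\in L_{l_t}\Big\}\Big\}.\]
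This is a submeasure, and it is continuous because $\nu\leq2^{-l}$ on $L_l$. If $\sum_t2^{-l_t}\leq2^{-l}$, then $u_1\vee\dots\vee u_n\in L_l$, by induction on $n$. Indeed, for $n\geq2$ the sequence splits into an initial segment, a single term and a final segment, each of weight at most $2^{-l-1}$. Since $b\notin L_0$, we conclude that $\nu(b)=1$.
\end{proof}

\begin{thm}\label{boolean}
For a complete Boolean algebra $\CB$, the following assertions are equivalent:
\begin{enumerate}
\item[\rm(i)] $\CB$ is a product of Maharam algebras;
\item[\rm(ii)] the ultrafilter monad has a flat lax extension to $\BRel$;
\item[\rm(iii)] the filter monad has a flat lax extension to $\BRel$;
\item[\rm(iv)] every monad with a morphism to the filter monad has a conservative lax extension to $\BRel$.
\end{enumerate}
If $\CB$ carries no non-zero continuous submeasure, then the only lax extension of the ultrafilter monad to $\BRel$ is the one with constant value $1$.
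\end{thm}

\begin{proof}
By Lemma \ref{cube} and Theorem \ref{filter}, (i) implies (iii) and (iv). Each of these implies (ii): one restricts the extension to $\beta$ in the first case, and uses (\ref{zero}) in the second.

Now let $\hb$ be any lax extension, and let $b\nleq\hb0$. Proposition \ref{scott}, applied to $1\wedge b\nleq\hb0$, provides the sets required in Lemma \ref{bgj}. Hence $\nu(b)>0$ for some continuous submeasure $\nu$. If $\hb$ is flat, then $\hb0=0$, so this applies to every $b\neq0$ and proves (i). If there is no non-zero continuous submeasure, then $\hb0=1$, and (\ref{zero}) gives the last assertion.
\end{proof}

\begin{cor}\label{examples}
{\rm(1)} Over the algebra of regular open subsets of $\mathbb R$, the ultrafilter monad has only the constant lax extension, and its category of lax algebras is $\Set$.

{\rm(2)} Over the Lebesgue measure algebra, the ultrafilter and filter monads have flat conservative lax extensions, but the up-set monad has no conservative one.

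{\rm(3)} The ultrafilter monad has a flat lax extension over some ccc complete Boolean algebra that is not a measure algebra.

{\rm(4)} Relative to the consistency of a supercompact cardinal, the following statement is independent of {\rm ZFC}: the ultrafilter monad has a flat lax extension to $\BRel$ for every weakly distributive ccc complete Boolean algebra $\CB$.
\end{cor}

\begin{proof}
(1) This algebra is atomless and has a countable dense set $\{d_1,d_2,\dots\}$ of non-zero elements. Given a continuous $\nu$ and $\varepsilon>0$, choose $0\neq u_n\leq d_n$ with $\nu(u_n)\leq\varepsilon2^{-n}$. Then $\bv_nu_n=1$, so $\nu(1)\leq\varepsilon$. Hence $\nu=0$, and Theorem \ref{boolean} applies. A lax algebra is a relation $a:\beta X\rto X$ with $a(ez,z)=1$ and $\hb a(\FX,\Fy)\wedge a(\Fy,z)\leq a(m\FX,z)$. For the constant extension, taking $\Fy=ez$ forces $a=1$.

(2) This is an atomless Maharam algebra. Apply Lemma \ref{cube} and Theorem \ref{filter} for the first claim, and Proposition \ref{basic}(3) and Theorem \ref{main} for the second.

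(3) Talagrand \cite{Talagrand2008} constructed a Maharam algebra that is not a measure algebra.

(4) A ccc product of Maharam algebras is a Maharam algebra. By Theorem \ref{boolean}, the statement therefore says that every weakly distributive ccc complete Boolean algebra is a Maharam algebra. This fails if there is a Suslin line \cite{Maharam1947}. It follows from the P-ideal dichotomy, which is consistent relative to a supercompact cardinal \cite{BJP,Velickovic2005}.
\end{proof}

\begin{rem}
Theorem \ref{main} settles the existence problem for the up-set monad over all small quantaloids. For the ultrafilter monad we have an exact criterion only in the Boolean case; over a general integral quantale a gap remains between Proposition \ref{scott} and the sufficient conditions of Theorem \ref{filter}. Also, the extension of Proposition \ref{compact} is not claimed to satisfy the enrichment condition $v\wedge\hb r\leq\hb(v\wedge r)$ that is sometimes added to (E1)--(E4). We do not know whether every Maharam algebra admits a flat extension with this property. Finally, we have not considered whether the lax algebras of the new extensions can be described by closure operators, as they can in the completely distributive case \cite{LTapp}.
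\end{rem}

\begin{thebibliography}{99}

\bibitem{BGJ}
B.~Balcar, W.~G{\l}\'owczy\'nski and T.~Jech.
\newblock The sequential topology on complete Boolean algebras.
\newblock {\em Fundamenta Mathematicae}, 155:59--78, 1998. arXiv:math/9612207.

\bibitem{BJP}
B.~Balcar, T.~Jech and T.~Paz\'ak.
\newblock Complete ccc Boolean algebras, the order sequential topology, and a problem of von Neumann.
\newblock {\em Bulletin of the London Mathematical Society}, 37:885--898, 2005.

\bibitem{Barr1970}
M.~Barr.
\newblock Relational algebras.
\newblock {\em Lecture Notes in Mathematics}, 137:39--55. Springer, Berlin, 1970.

\bibitem{CH2003}
M.~M. Clementino and D.~Hofmann.
\newblock Topological features of lax algebras.
\newblock {\em Applied Categorical Structures}, 11:267--286, 2003.

\bibitem{CH2004}
M.~M. Clementino and D.~Hofmann.
\newblock On extensions of lax monads.
\newblock {\em Theory and Applications of Categories}, 13:41--60, 2004.

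\bibitem{GHKLMS}
G.~Gierz, K.~H. Hofmann, K.~Keimel, J.~D. Lawson, M.~Mislove and D.~S. Scott.
\newblock {\em Continuous Lattices and Domains}.
\newblock Cambridge University Press, Cambridge, 2003.

\bibitem{GHNSW}
S.~Goncharov, D.~Hofmann, P.~Nora, L.~Schr\"oder and P.~Wild.
\newblock Identity-preserving lax extensions and where to find them.
\newblock In {\em STACS 2025}, LIPIcs 327, article 40, 2025.

\bibitem{Hofmann2007}
D.~Hofmann.
\newblock Topological theories and closed objects.
\newblock {\em Advances in Mathematics}, 215:789--824, 2007.

\bibitem{HST2014}
D.~Hofmann, G.~J. Seal and W.~Tholen, editors.
\newblock {\em Monoidal Topology: A Categorical Approach to Order, Metric, and Topology}.
\newblock Cambridge University Press, Cambridge, 2014.

\bibitem{LS2022}
C.~de Lacroix and L.~Santocanale.
\newblock Unitless Frobenius quantales.
\newblock {\em arXiv:2205.04111}, 2022.

\bibitem{LT}
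H.~Lai and W.~Tholen.
\newblock Monads on $\CQ$-$\mathbf{Cat}$ and their lax extensions to $\CQ$-$\mathbf{Dist}$.
\newblock {\em arXiv:1609.03214}, 2016.

\bibitem{LTapp}
H.~Lai and W.~Tholen.
\newblock Quantale-valued approach spaces via closure and convergence.
\newblock {\em arXiv:1604.08813}, 2016.

\bibitem{LTnote}
H.~Lai and W.~Tholen.
\newblock A note on the topologicity of quantale-valued topological spaces.
\newblock {\em Logical Methods in Computer Science}, 13(3:12), 2017.

\bibitem{Maharam1947}
D.~Maharam.
\newblock An algebraic characterization of measure algebras.
\newblock {\em Annals of Mathematics}, 48:154--167, 1947.

\bibitem{Manes2002}
E.~G. Manes.
\newblock Taut monads and $T0$-spaces.
\newblock {\em Theoretical Computer Science}, 275:79--109, 2002.

\bibitem{Raney1960}
G.~N. Raney.
\newblock Tight Galois connections and complete distributivity.
\newblock {\em Transactions of the American Mathematical Society}, 97:418--426, 1960.

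\bibitem{SS2008}
C.~Schubert and G.~J. Seal.
\newblock Extensions in the theory of lax algebras.
\newblock {\em Theory and Applications of Categories}, 21:118--151, 2008.

\bibitem{Talagrand2008}
M.~Talagrand.
\newblock Maharam's problem.
\newblock {\em Annals of Mathematics}, 168:981--1009, 2008.

\bibitem{Velickovic2005}
B.~Veli\v{c}kovi\'c.
\newblock ccc forcing and splitting reals.
\newblock {\em Israel Journal of Mathematics}, 147:209--220, 2005.

\bibitem{WS2022}
P.~Wild and L.~Schr\"oder.
\newblock Characteristic logics for behavioural hemimetrics via fuzzy lax extensions.
\newblock {\em Logical Methods in Computer Science}, 18(2), 2022.

\end{thebibliography}
\end{document}
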